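\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\MM}{\mathcal{M}^1_1(\mathbb{R}_+\times\Sigma)}

\begin{document}

\title{A short proof of the large deviation principle\\
for bootstrapped empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the conditional and unconditional Large Deviation
Principles of Trashorras and Wintenberger for bootstrapped empirical measures
with exchangeable weights, under the original hypotheses. It rests on one
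elementary inequality that compares any two samples whose weights are shuffled
at random. Taking one of them i.i.d.\ gives the upper bound, and exchanging the
two samples gives the lower bound.
\end{abstract}


\section{Introduction and main results}

Random elements $(\xi^n)_{n\ge1}$ of a metric space $\mathcal Y$ satisfy a
Large Deviation Principle (LDP) with rate function $I:\mathcal Y\to[0,\infty]$
when $I$ is lower semi-continuous and
$$
\liminf_{n\to\infty}\frac1n\log\P(\xi^n\in O)\ge-\inf_O I,
\qquad
\limsup_{n\to\infty}\frac1n\log\P(\xi^n\in A)\le-\inf_A I
$$
for all open $O$ and all closed $A$. The rate function is good when its
sublevel sets are compact. These notions depend only on the topology of
$\mathcal Y$. Our reference for the general theory is \cite{dz}.

\bigskip

The setting is that of Trashorras and Wintenberger \cite{tw}. For each $n\ge1$,
let $W^n=(W^n_1,\dots,W^n_n)$ be a random vector of non-negative weights with
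two properties.
\begin{itemize}
\item[\bf(H1)] $W^n_1+\dots+W^n_n=n$.
\item[\bf(H2)] $(W^n_{\sigma(1)},\dots,W^n_{\sigma(n)})$ has the law of $W^n$
for each $\sigma$ in the symmetric group $\Sn$.
\end{itemize}
Let $(\Sigma,d_\Sigma)$ be a Polish space. We write $M_1(\Sigma)$ for its Borel
probability measures, with the weak topology. The observations are points
$x^n_1,\dots,x^n_n$ of $\Sigma$ such that
\begin{equation}\label{obs}
\frac1n\sum_{i=1}^n\delta_{x^n_i}\longrightarrow\mu
\quad\mbox{in }M_1(\Sigma),
\end{equation}
and the bootstrapped empirical measure is
$\mathcal L^n=\frac1n\sum_{i=1}^nW^n_i\delta_{x^n_i}$.

\bigskip

In \cite{tw} the LDP for $\mathcal L^n$ is deduced from an LDP for the
empirical measure of the pairs $(W^n_i,x^n_i)$, whose proof adapts \cite{t08}.
That proof freezes the weights, draws with replacement from the two frozen
arrays, and applies a version of Sanov's theorem for triangular arrays
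\cite{bj}. It returns to permutations through an approximation lemma and two
couplings, one for each bound. It then passes to a Wasserstein-type distance,
and releases the weights with Grunwald's theorem on mixtures of large deviation
systems \cite{g}. Random observations call for a second use of that theorem.

Other arguments are known for particular models of random permutations. Adams
and K\"onig \cite{ak}, Mukherjee \cite{m}, and Kenyon, Kr\'al', Radin and
Winkler \cite{kkrw} cut the space into cells, count permutations with given
cell frequencies, and refine the partition. Borga, Das, Mukherjee and Winkler
\cite{bdmw} contract Sanov's theorem on the unit square along pattern
densities, which uses the order of the real line and the theory of permutation
limits. To reach the result of \cite{tw} from any of these, one must still pass
to arbitrary arrays in a Polish space and then mix over the weights.

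The proof below treats random weights and random observations directly, and has
one lemma. To estimate the probability of a small ball around a measure $\rho$,
we compare the given sample with an i.i.d.\ sample from the product of the
marginals \emph{of $\rho$ itself}. This law does not depend on $n$, so the
classical Sanov theorem suffices. The comparison allows both samples to have
random marginals, so no mixture theorem is needed. The two samples can be
exchanged, so one argument gives both bounds. No partition, enumeration or
approximation of $\rho$ is involved.

Two ideas are borrowed. Comparing a permuted sample with an independent one by
matching them optimally, one coordinate at a time, comes from \cite{t08,tw}.
Viewing a shuffled sample as an i.i.d.\ sample conditioned on its marginals is,
on finite alphabets, part of the method of types \cite[Section 2.1]{dz}; in a
related spirit, Hiai and Petz \cite{hp} obtain mutual information as the
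exponential rate of a proportion of permutations. The contribution of this note
is the inequality of Lemma \ref{compare} and its use at one $\rho$ at a time.

\bigskip

The statements require some notation. For a metric $c$ on a space $E$, the
transport distance between $\alpha,\alpha'\in M_1(E)$ is
\begin{equation}\label{transport}
\inf\Big\{\int c\,d\pi\ :\ \pi\in M_1(E\times E)\mbox{ has marginals }
\alpha\mbox{ and }\alpha'\Big\}.
\end{equation}
It is denoted by $\mathcal W_1$ when $E=\R_+$ and $c(w,w')=|w-w'|$. Let
$M^1_1(\R_+)$ be the set of probability measures on $\R_+$ with mean $1$. The
last hypothesis on the weights is the following.
\begin{itemize}
\item[\bf(H3)] The measures $\mathcal S^n=\frac1n\sum_{i=1}^n\delta_{W^n_i}$
satisfy an LDP on $(M^1_1(\R_+),\mathcal W_1)$ with a good rate function $I^W$.
\end{itemize}
Write $\rho_1,\rho_2$ for the marginals of $\rho\in M_1(\R_+\times\Sigma)$, and
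let $\MM$ be the set of those $\rho$ with $\rho_1\in M^1_1(\R_+)$. It carries
the distance
$$
\Delta(\rho,\gamma)=\mathcal W_1(\rho_1,\gamma_1)+\beta(\rho,\gamma),
$$
where $\beta$ is the dual bounded Lipschitz distance built on any metric for
the product topology. All we use about $\beta$ is that it metrizes weak
convergence \cite[Theorem 11.3.3]{d}. The relative entropy $H(\rho|\gamma)$ is
$\int\log\frac{d\rho}{d\gamma}\,d\rho$ if $\rho\ll\gamma$, and $+\infty$
otherwise. Here is the main theorem of \cite{tw}.

\begin{theorem}\label{cond}
Assume {\bf(H1)--(H3)} and \eqref{obs}. Then
$\mathcal V^n=\frac1n\sum_{i=1}^n\delta_{(W^n_i,x^n_i)}$ satisfies an LDP on
$(\MM,\Delta)$ with the good rate function
$$
\mathcal J(\rho;\mu)=
\begin{cases}
H(\rho|\rho_1\otimes\mu)+I^W(\rho_1)&\mbox{if }\rho_2=\mu,\\
+\infty&\mbox{otherwise.}
\end{cases}
$$
\end{theorem}

\noindent
Define $F:\MM\to M_1(\Sigma)$ by
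$F(\rho)(A)=\int_{\R_+\times A}w\,\rho(dw,dx)$, so that
$\mathcal L^n=F(\mathcal V^n)$.

\begin{corollary}\label{condL}
Under the same hypotheses, $\mathcal L^n$ satisfies an LDP on $M_1(\Sigma)$
with the good rate function
$\mathcal K(\nu;\mu)=\inf\{\mathcal J(\rho;\mu):F(\rho)=\nu\}$.
\end{corollary}

For the unconditional results of \cite{tw}, the observations form a random
vector $X^n=(X^n_1,\dots,X^n_n)$ in $\Sigma^n$, and \eqref{obs} is replaced by
two hypotheses.
\begin{itemize}
\item[\bf(H4)] The measures $\mathcal O^n=\frac1n\sum_{i=1}^n\delta_{X^n_i}$
satisfy an LDP on $M_1(\Sigma)$ with a good rate function $I^X$.
\item[\bf(H5)] $X^n$ is independent of $W^n$ for each $n$.
\end{itemize}

\begin{theorem}\label{uncond}
Assume {\bf(H1)--(H5)}. Then $V^n=\frac1n\sum_{i=1}^n\delta_{(W^n_i,X^n_i)}$
satisfies an LDP on $(\MM,\Delta)$ with the good rate function
$$
J(\rho)=H(\rho|\rho_1\otimes\rho_2)+I^W(\rho_1)+I^X(\rho_2).
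$$
\end{theorem}

\begin{corollary}\label{uncondL}
Under the same hypotheses, $L^n=\frac1n\sum_{i=1}^nW^n_i\delta_{X^n_i}$
satisfies an LDP on $M_1(\Sigma)$ with the good rate function
$$
K(\nu)=\inf_{\zeta\in M_1(\Sigma)}\{\mathcal K(\nu;\zeta)+I^X(\zeta)\},
$$
and $K\le I^X$.
\end{corollary}

Section \ref{examples} recovers two known results on permutations as special
cases. Both theorems are proved in Section \ref{proof}, and the corollaries in
Section \ref{corollaries}.


\section{Examples of applications}\label{examples}

Applications to the usual bootstrap schemes are given in \cite[Section 2]{tw}.
The two examples here relate Theorem \ref{cond} to the work discussed above.
They play no part in the proofs.

\subsection{Deterministic weights}

Let $w^n_1,\dots,w^n_n\ge0$ have sum $n$, and suppose that their empirical
measure converges to $\alpha$ in $(M^1_1(\R_+),\mathcal W_1)$. Put
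$W^n_i=w^n_{\sigma_n(i)}$, with $\sigma_n$ uniform on $\Sn$. Then
$\mathcal S^n$ is not random, and {\bf(H3)} holds with $I^W$ equal to $0$ at
$\alpha$ and to $+\infty$ elsewhere. The rate function of $\mathcal V^n$ is
therefore $H(\rho|\alpha\otimes\mu)$ if $\rho$ has marginals $\alpha$ and
$\mu$, and $+\infty$ otherwise. This is \cite[Lemma 3.6]{tw}, on which the
original proof of Theorem \ref{cond} is built.

\subsection{Uniform random permutations}

In the previous example take $\Sigma=[0,1]$, $x^n_i=i/(n+1)$ and
$w^n_i=2x^n_i$. After halving the weights and swapping the coordinates, we
obtain an LDP for the empirical measure of the points
$\big(\frac{i}{n+1},\frac{\sigma_n(i)}{n+1}\big)$. The rate is the entropy
relative to Lebesgue measure on $[0,1]^2$ for measures with uniform marginals,
and $+\infty$ for the others, as in \cite{t08,m,kkrw,bdmw}.


\section{Proof of Theorems \ref{cond} and \ref{uncond}}\label{proof}

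It is enough to prove Theorem \ref{uncond}. Indeed, if $X^n_i=x^n_i$ is
deterministic then {\bf(H5)} is automatic, and \eqref{obs} gives {\bf(H4)} with
$I^X$ equal to $0$ at $\mu$ and to $+\infty$ elsewhere. In that case
$J=\mathcal J(\,\cdot\,;\mu)$.

\subsection{Notation and standard facts}

Give $\R_+$ the metric $\min(|w-w'|,1)$, give $\Sigma$ the metric
$\min(d_\Sigma,1)$, and give $\R_+\times\Sigma$ their sum. We call all three
$d$, and we write $D$ for the corresponding distances \eqref{transport}. Since
$d$ is bounded, $D$ metrizes weak convergence \cite[Corollary 6.13]{v}.

Convergence for $\mathcal W_1$ is weak convergence together with convergence of
the means \cite[Theorem 6.9]{v}. On $M^1_1(\R_+)$ all the means equal $1$.
Hence \emph{$\mathcal W_1$ induces the weak topology on $M^1_1(\R_+)$, and
$\Delta$ induces the weak topology on $\MM$}. We may thus use $D$ throughout,
both in {\bf(H3)} and in the conclusion.

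For a vector $a=(a_1,\dots,a_n)$ put $\ell(a)=\frac1n\sum_i\delta_{a_i}$ and
$a_\sigma=(a_{\sigma(1)},\dots,a_{\sigma(n)})$. For $w\in\R_+^n$ and
$x\in\Sigma^n$ put $\ell(w,x)=\frac1n\sum_i\delta_{(w_i,x_i)}$. The couplings
of $\ell(a)$ and $\ell(b)$ are the measures
$\frac1n\sum_{i,j}p_{ij}\delta_{(a_i,b_j)}$ with $(p_{ij})$ doubly stochastic.
By Birkhoff's theorem such a matrix is a convex combination of permutation
matrices, so
\begin{equation}\label{birkhoff}
D(\ell(a),\ell(b))=\min_{\sigma\in\Sn}\frac1n\sum_{i=1}^nd(a_i,b_{\sigma(i)}).
\end{equation}

Say that probabilities $p_n(\varepsilon)$, non-decreasing in $\varepsilon>0$,
have \emph{exponent} $c\in[0,\infty]$ if
$$
\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\frac1n\log p_n(\varepsilon)
=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log p_n(\varepsilon)
=-c.
$$
Exponents add under products, and they do not change when $\varepsilon$ is
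multiplied by a positive constant. Recall also that $(\xi^n)$ is
\emph{exponentially tight} if for each $M<\infty$ some compact set $\Gamma$
satisfies $\limsup_n\frac1n\log\P(\xi^n\notin\Gamma)<-M$. We use three textbook
facts.

\begin{itemize}
\item[\bf(F1)] If $(\xi^n)$ satisfies an LDP on a metric space with rate
function $I$, then for each point $y$ the probabilities
$\P(\mathrm{dist}(\xi^n,y)<\varepsilon)$ have exponent $I(y)$
\cite[Theorem 4.1.18]{dz}. Conversely, if they have an exponent $I(y)$ for each
$y$ and $(\xi^n)$ is exponentially tight, then the LDP holds and $I$ is a good
rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{dz}.

\item[\bf(F2)] On a Polish space, a sequence that satisfies an LDP with a good
rate function is exponentially tight (\cite[Lemma 2.6]{ls}; see also
\cite[Exercise 4.1.10]{dz}). The space $M_1(\Sigma)$ is Polish. So is
$M^1_1(\R_+)$, which is closed in the Polish space of laws with finite mean
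under $\mathcal W_1$ \cite[Theorem 6.18]{v}.

\item[\bf(F3)] The empirical measures of an i.i.d.\ sequence with law $\theta$
on a Polish space converge weakly to $\theta$ almost surely
\cite[Theorem 11.4.1]{d}. They satisfy an LDP for the weak topology with rate
function $H(\,\cdot\,|\theta)$ (Sanov's theorem, \cite[Theorem 6.2.10]{dz}).
\end{itemize}

\subsection{A comparison result}

Fix $\rho\in M_1(\R_+\times\Sigma)$, and consider two neighborhoods of $\rho$
in that space:
$$
B_\varepsilon=\{\gamma:D(\gamma,\rho)<\varepsilon\},\qquad
C_\varepsilon=\{\gamma:D(\gamma_1,\rho_1)<\varepsilon,\
D(\gamma_2,\rho_2)<\varepsilon\}.
$$
The coordinate projections are $1$-Lipschitz, so
$B_\varepsilon\subset C_\varepsilon$. Call a random element $(W,X)$ of
$\R_+^n\times\Sigma^n$ \emph{shuffled} if $(W_\sigma,X)$ has the law of $(W,X)$
for every $\sigma\in\Sn$. The lemma says that, given that their marginals are
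close to those of $\rho$, all shuffled samples are equally likely to be close
to $\rho$, up to a change of radius.

\begin{lemma}\label{compare}
Let $(W,X)$ and $(W',X')$ be shuffled elements of $\R_+^n\times\Sigma^n$, and
put $V=\ell(W,X)$ and $V'=\ell(W',X')$. Then for every $\varepsilon>0$,
$$
\P(V\in B_\varepsilon)\,\P(V'\in C_\varepsilon)\le
\P(V\in C_\varepsilon)\,\P(V'\in B_{5\varepsilon}).
$$
\end{lemma}

\noindent{\bf Proof}
For $(w,x)\in\R_+^n\times\Sigma^n$ define the Borel functions
$$
q_r(w,x)=\frac1{n!}\,\#\{\sigma\in\Sn:\ell(w_\sigma,x)\in B_r\},\qquad
\chi(w,x)=\mathbf 1\{\ell(w,x)\in C_\varepsilon\}.
$$
Both are unchanged when $w$ and $x$ are reordered separately. For $\chi$ this
is clear. For $q_r$ it follows from
$\ell((w_\tau)_\sigma,x_\eta)=\ell(w_{\tau\sigma\eta^{-1}},x)$.

Since $(W,X)$ is shuffled, $\P(V\in B_r)=\E\,q_r(W,X)$, and likewise for $V'$.
So it suffices to prove, for all $(w,x)$ and $(w',x')$, that
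\begin{equation}\label{pointwise}
q_\varepsilon(w,x)\,\chi(w',x')\le\chi(w,x)\,q_{5\varepsilon}(w',x'),
\end{equation}
and to integrate against the product of the laws of $(W,X)$ and $(W',X')$.

Suppose the left side of \eqref{pointwise} is not zero. Then $\chi(w',x')=1$.
Also $\chi(w,x)=1$, because some $\ell(w_\sigma,x)$ lies in
$B_\varepsilon\subset C_\varepsilon$. Hence $D(\ell(w),\ell(w'))<2\varepsilon$
and $D(\ell(x),\ell(x'))<2\varepsilon$. By \eqref{birkhoff} we may reorder $w'$
and $x'$ so that
$$
\frac1n\sum_{i=1}^nd(w_i,w'_i)<2\varepsilon
\qquad\mbox{and}\qquad
\frac1n\sum_{i=1}^nd(x_i,x'_i)<2\varepsilon.
$$
Now apply the same permutation $\sigma$ to $w$ and to $w'$. Whatever $\sigma$
is,
$$
D\big(\ell(w_\sigma,x),\ell(w'_\sigma,x')\big)\le
\frac1n\sum_{i=1}^n\big(d(w_{\sigma(i)},w'_{\sigma(i)})+d(x_i,x'_i)\big)
<4\varepsilon.
$$
Thus every $\sigma$ counted by $q_\varepsilon(w,x)$ is also counted by
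$q_{5\varepsilon}(w',x')$, which proves \eqref{pointwise}. \hfill$\Box$

\subsection{Conclusion of the proof of Theorem \ref{uncond}}\label{conclusion}

We check the two conditions in the converse part of {\bf(F1)}, on the metric
space $(\MM,D)$. By {\bf(H1)}, $V^n$ takes its values in this space.

\medskip
\noindent\emph{Small balls.}
Fix $\rho\in\MM$. Let $(Y_i,Z_i)_{i\ge1}$ be i.i.d.\ with law
$\rho_1\otimes\rho_2$, and put $U^n=\frac1n\sum_{i=1}^n\delta_{(Y_i,Z_i)}$. The
sample $((Y_i)_{i\le n},(Z_i)_{i\le n})$ is shuffled, and so is $(W^n,X^n)$ by
{\bf(H2)} and {\bf(H5)}. The open set $C_\varepsilon$ contains
$\rho_1\otimes\rho_2$, so {\bf(F3)} gives $\P(U^n\in C_\varepsilon)\ge1/2$ for
all large $n$. For these $n$,
\begin{equation}\label{sandwich}
\begin{split}
\P(V^n\in C_{\varepsilon/5})\,\P(U^n\in B_{\varepsilon/5})
&\le\P(V^n\in B_\varepsilon)\\
&\le2\,\P(V^n\in C_\varepsilon)\,\P(U^n\in B_{5\varepsilon}).
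\end{split}
\end{equation}
The first inequality is Lemma \ref{compare} with $(V,V')=(U^n,V^n)$ and radius
$\varepsilon/5$, after bounding $\P(U^n\in C_{\varepsilon/5})$ by $1$. The
second is Lemma \ref{compare} with $(V,V')=(V^n,U^n)$.

By {\bf(F3)} and {\bf(F1)}, $\P(U^n\in B_\varepsilon)$ has exponent
$H(\rho|\rho_1\otimes\rho_2)$. By {\bf(H5)},
$$
\P(V^n\in C_\varepsilon)=\P\big(D(\mathcal S^n,\rho_1)<\varepsilon\big)\,
\P\big(D(\mathcal O^n,\rho_2)<\varepsilon\big),
$$
and this has exponent $I^W(\rho_1)+I^X(\rho_2)$ by {\bf(H3)}, {\bf(H4)} and
{\bf(F1)}. It follows from \eqref{sandwich} that $\P(V^n\in B_\varepsilon)$ has
exponent $J(\rho)$, whether $J(\rho)$ is finite or not.

\medskip
\noindent\emph{Exponential tightness.}
Let $\Gamma_1\subset M^1_1(\R_+)$ and $\Gamma_2\subset M_1(\Sigma)$ be compact,
and put
$$
\Gamma=\{\gamma\in M_1(\R_+\times\Sigma):\gamma_1\in\Gamma_1,\
\gamma_2\in\Gamma_2\}\subset\MM.
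$$
This set is closed in $M_1(\R_+\times\Sigma)$, and it is tight because
$\Gamma_1$ and $\Gamma_2$ are. By Prokhorov's theorem it is compact. Moreover
$$
\P(V^n\notin\Gamma)\le\P(\mathcal S^n\notin\Gamma_1)
+\P(\mathcal O^n\notin\Gamma_2).
$$
The sequences $(\mathcal S^n)$ and $(\mathcal O^n)$ are exponentially tight by
{\bf(F2)}, hence so is $(V^n)$. This proves Theorem \ref{uncond}, and with it
Theorem \ref{cond}. \hfill$\Box$

\begin{remark}
Independence served only to make $(W^n,X^n)$ shuffled and to find the exponent
of $\P(V^n\in C_\varepsilon)$. Suppose instead that {\bf(H1)} holds, that
$(W^n,X^n)$ is shuffled, and that $(\mathcal S^n,\mathcal O^n)$ satisfies an
LDP on $M^1_1(\R_+)\times M_1(\Sigma)$ with a good rate function $I$. That
exponent is then $I(\rho_1,\rho_2)$, and the same proof gives an LDP for $V^n$
with the good rate function $H(\rho|\rho_1\otimes\rho_2)+I(\rho_1,\rho_2)$.
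\end{remark}


\section{Proof of Corollaries \ref{condL} and \ref{uncondL}}\label{corollaries}

Let $f:\Sigma\to[0,1]$ be continuous. The maps
$$
\rho\mapsto\int wf(x)\,\rho(dw,dx)
\qquad\mbox{and}\qquad
\rho\mapsto\int w(1-f(x))\,\rho(dw,dx)
$$
are weakly lower semi-continuous, since their integrands are continuous and
non-negative. Their sum is $1$ on $\MM$, so both are continuous there. Hence
$F$ is continuous.

By the contraction principle \cite[Theorem 4.2.1]{dz}, a continuous map carries
an LDP with a good rate function to another one, whose rate is the infimum over
each fiber. Applied to $\mathcal L^n=F(\mathcal V^n)$, this is Corollary
\ref{condL}. Applied to $L^n=F(V^n)$, it gives the good rate function
$\inf\{J(\rho):F(\rho)=\nu\}$. Minimizing first over the $\rho$ with
$\rho_2=\zeta$ shows that this equals $K(\nu)$.

Finally, $I^W$ is good and has infimum $0$, so it vanishes at some
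$\alpha\in M^1_1(\R_+)$. Then $F(\alpha\otimes\nu)=\nu$ and
$J(\alpha\otimes\nu)=I^X(\nu)$, which gives $K\le I^X$. \hfill$\Box$


\end{document}
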